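\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wN}{\widetilde{N}}

\begin{document}

\title{Loop spaces of blow ups via branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P35, 57R19; Secondary 55Q50, 57M12}
\keywords{blow up, loop space, branched cover, open book}

\begin{abstract}
Huang and Theriault decomposed the based loop space of a blow up, after localization at a suitable prime $p$, in terms of the complement of the centre. A short proof of their theorem is given. The circle bundle associated with the exceptional divisor is written down explicitly, and one of its branched covers, of degree prime to $p$, is shown to be homotopy equivalent to the boundary of the product of the complement with a disc. The argument needs neither fibrewise surgery nor classifying spaces, and it removes the hypotheses on torsion and nilpotence. An example shows that the restriction to odd primes is necessary.
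\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Blowing up is one of the basic ways to make new complex and symplectic manifolds from old ones. McDuff \cite{Mc} used it to produce simply connected symplectic manifolds with no K\"ahler structure, and Lambrechts and Stanley \cite{LS} computed its effect on rational homotopy types in a stable range. Huang and Theriault \cite{HT1} showed that in a stable range, and at all but finitely many primes, the loop space of a blow up splits as a product. The purpose of this paper is to give a short proof of that theorem.

We first set up the notation. Let $N$ be a connected closed oriented smooth manifold, and let $B\subset N$ be a connected closed oriented submanifold whose normal bundle $\nu$ is a complex bundle of rank $n$. Identify a closed tubular neighbourhood $V$ of $B$ with the unit disc bundle of $\nu$, so that $S^1\subset\C$ acts on $\partial V$ by scalar multiplication. Write $N_c$ for the closure of $N\setminus V$, write $\iota\colon\partial V\to N_c$ for the inclusion, and let $F$ be the homotopy fibre of $\iota$. The tautological line bundle over the projective bundle $P\nu$ has disc bundle
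\[
D\lambda=\{(L,v)\mid L\in P\nu,\ v\in L,\ |v|\leq 1\},
\]
whose boundary is $\partial V$. The \emph{blow up} of $N$ along $B$ is
\[
\wN=N_c\cup_{\partial V}D\lambda .
\]
As $D\lambda$ is the mapping cylinder of $\partial V\to P\nu$, this is homotopy equivalent to the pushout of $N_c\leftarrow\partial V\to P\nu$.

\medskip
\noindent\textbf{Results}.

\begin{theorem}\label{main}
Suppose that $B$ is $(k-1)$-connected and of dimension $l$, where $k\geq 1$ and $l\leq 2n-4$. Let $p$ be an odd prime such that $(p-1)\nmid 2s$ for every integer $s$ with $k+2\leq 4s\leq l+2$. Then there is a $p$-local homotopy equivalence
\[
\Omega\wN\simeq S^1\times\Omega N_c\times\Omega\Sigma^2F .
\]
\end{theorem}

This is \cite[Theorem 1.1]{HT1} with three assumptions omitted: that $p>\frac12(l-k)+1$, that $H_*(B;\Z)$ has no $p$-torsion, and that the manifolds involved are nilpotent. The first of these follows from the remaining hypothesis on $p$, and the other two are not needed.

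The word ``odd'' does not appear in the statement in \cite{HT1}, but the proof there requires it, as the set of excluded primes is defined to contain $2$. The printed hypotheses do allow $p=2$ in a few cases, and Example~\ref{two} shows that the conclusion can then be false.

Theorem~\ref{main} is deduced from a criterion with no restriction on the dimension of $B$.

\begin{theorem}\label{criterion}
Let $n\geq 2$ and $d\geq 1$. Suppose that the two maps $\partial V\times S^1\to N_c$ given by $(y,z)\mapsto\iota(z^dy)$ and $(y,z)\mapsto\iota(y)$ are homotopic. Then there is a $\Z[1/d]$-equivalence
\[
S^1\times\Omega N_c\times\Omega\Sigma^2F\longrightarrow\Omega\wN .
\]
\end{theorem}

The case $d=1$ is the integral decomposition \cite[Theorem 1.7]{HT1}, which is proved there by a separate argument. The rational decomposition \cite[Theorem 1.3]{HT1} also follows.

\begin{corollary}\label{rational}
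If $\dim B\leq 2n-4$ then there is a rational homotopy equivalence $\Omega\wN\simeq S^1\times\Omega N_c\times\Omega\Sigma^2F$.
\end{corollary}

\noindent\textbf{Methods and earlier work}.
Like Huang and Theriault, we pass to a circle bundle over $\wN$. For a blow up at a point this bundle was studied in \cite{Du,HT3,HT4}. In \cite{HT1} its total space is identified as the effect of a fibrewise surgery whose framing is an unspecified loop in a gauge group. That loop is then trivialized $p$-locally by passing to classifying spaces, stabilizing in order to use infinite loop structures, splitting $\Sigma B$ as a wedge of spheres, and applying the image of $J$.

Here the total space is given by a formula, as one member $E_1$ of a family $E_d$, and the proof of Theorem~\ref{criterion} is the diagram
\[
\partial(N_c\times D^2)=E_0\ \simeq\ E_d\ \xrightarrow{\ z\mapsto z^d\ }\ E_1\ \longrightarrow\ \wN .
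\]
No space is localized along the way. This is carried out in Section~\ref{sec:cover}. In Section~\ref{sec:local} we find a suitable $d$ prime to $p$. The observation that shortens this step is that, by Poincar\'e duality, the hypothesis on $p$ leaves just two possibilities. Either $\dim B$ is too small to meet any $p$-torsion in the stable stems, or $B$ is a homotopy sphere. The image of $J$ enters only in the second case, for a single sphere.

Several ingredients have appeared before. The space $E_1$ is a strict model for a homotopy pushout in \cite[Section 8]{HT1}. The spaces $E_d$ are open books whose monodromies are powers of a fibred Dehn twist. In contact geometry such open books were studied by Chiang, Ding and van Koert \cite{CDK}, following Biran and Giroux. The decomposition of $\Omega E_0$ is \cite[Theorem 1.1]{HT2}, and a cyclic cover is used in the proof of \cite[Theorem 1.4(b)]{HT2} to compare, rationally, open books with monodromies $h^m$ and $h$. Our contribution is to apply such a cover to the blow up with control of its degree, together with the dichotomy above and Example~\ref{two}. None of the results of these papers is assumed below.

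\section{Conventions and classical results}\label{sec:conv}

Basepoints are determined by a fixed point $y_0\in\partial V$. For a subring $R\subset\mathbb{Q}$, an \emph{$R$-equivalence} is a map that is bijective on path components and induces isomorphisms on $\pi_i(-)\otimes R$ for all $i\geq1$ and all basepoints. The term is only applied to spaces homotopy equivalent to loop spaces. Their components are simple, so an $R$-equivalence becomes a homotopy equivalence when each component is localized. The $p$-local equivalence in Theorem~\ref{main} will be a $\Z_{(p)}$-equivalence; see also Remark~\ref{nilpotent}.

\medskip
\noindent\textbf{The Cube Lemma}.
We use it once, in the following form.

\begin{theorem}[\cite{Pu,Ma}]\label{cube}
Let $P$ be the homotopy pushout of a diagram $X\leftarrow A\to Y$ of spaces over a connected space $Z$. Then the homotopy fibre of $P\to Z$ is the homotopy pushout of the induced diagram of homotopy fibres.\hfill$\Box$
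\end{theorem}

\noindent\textbf{Stable stems}.
Write $\pi_j^S$ for the $j$-th stable homotopy group of spheres.

\begin{theorem}\label{stems}
Let $p$ be an odd prime and let $j\geq1$.
\begin{itemize}
\item[(a)] If $j<2p-3$ then $\pi_j^S$ is finite of order prime to $p$.
\item[(b)] If $(2p-2)\nmid(j+1)$ then the image of $J\colon\pi_j(SO)\to\pi_j^S$ is finite of order prime to $p$.\hfill$\Box$
\end{itemize}
\end{theorem}

Part (a) is due to Serre \cite{Se}. Part (b) follows from Bott periodicity unless $j=4s-1$. In that case the image has order $m(2s)$ or $2m(2s)$, where $m(2s)$ is an integer divisible by $p$ only if $(p-1)\mid 2s$ \cite[Section 2 and Theorem 3.7]{Ad}.

Let $G$ be the space of self-maps of $S^{2n-1}$ of degree one, based at the identity. Unreduced suspension maps $G$ to $\Omega^{2n}S^{2n}$. By the evaluation fibration $G\to S^{2n-1}$ and the Freudenthal suspension theorem, this induces isomorphisms
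\begin{equation}\label{G}
\pi_j(G)\cong\pi_j^S\qquad(1\leq j\leq 2n-3).
\end{equation}
Under them, the inclusion $SO(2n)\subset G$ induces the $J$-homomorphism.

\section{Branched covers of a circle bundle over a blow up}\label{sec:cover}

In this section we prove Theorem~\ref{criterion}. Assume that $n\geq2$. For an integer $d\geq0$, define
\[
E_d=(N_c\times S^1)\cup_{\phi_d}(\partial V\times D^2),
\]
where the attaching map $\phi_d\colon\partial V\times S^1\to N_c\times S^1$ is
\[
\phi_d(y,z)=(\iota(z^dy),z).
\]

\begin{lemma}\label{pi1}
The inclusion $N_c\times\{1\}\to E_d$ induces an isomorphism on $\pi_1$, and the circles $\{x\}\times S^1\subset N_c\times S^1$ are null homotopic in $E_d$.
\end{lemma}

\begin{proof}
By van Kampen's theorem, $\pi_1(E_d)$ is obtained from $\pi_1(N_c)\times\pi_1(S^1)$ by killing the loop $z\mapsto(\iota(z^dy_0),z)$. The loop $z\mapsto z^dy_0$ lies in a fibre $S^{2n-1}$ of $\partial V$, which is simply connected. So the class that is killed is the generator of $\pi_1(S^1)$.
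\end{proof}

\begin{lemma}\label{E1}
There is a principal $S^1$-bundle $E_1\to\wN$, and $\Omega\wN\simeq S^1\times\Omega E_1$.
\end{lemma}

\begin{proof}
Let $u\in S^1$ act on $N_c\times S^1$ by $(x,z)\mapsto(x,uz)$ and on $\partial V\times D^2$ by $(y,z)\mapsto(u^{-1}y,uz)$. Both actions are free and $\phi_1$ is equivariant. The orbit maps of the two pieces are
\[
(x,z)\mapsto x\in N_c,\qquad (y,z)\mapsto(\C y,zy)\in D\lambda,
\]
and they agree along $\phi_1$. Hence $E_1$ is a principal $S^1$-bundle over $\wN$. The inclusion of the fibre is null homotopic by Lemma~\ref{pi1}. Therefore the connecting map $\Omega\wN\to S^1$ has a right homotopy inverse, and the principal fibration $\Omega E_1\to\Omega\wN\to S^1$ splits.
\end{proof}

\begin{lemma}\label{E0}
There is a homotopy equivalence $\Omega E_0\simeq\Omega N_c\times\Omega\Sigma^2F$.
\end{lemma}

\begin{proof}
The space $E_0\subset N_c\times D^2$ is the homotopy pushout of
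\[
N_c\times S^1\xleftarrow{\ \iota\times1\ }\partial V\times S^1\longrightarrow\partial V\times D^2 ,
\]
and projection to the first factor makes this a diagram over $N_c$. The induced diagram of homotopy fibres is $S^1\leftarrow F\times S^1\to F\times D^2$, with the projection on the left and the inclusion on the right. By Theorem~\ref{cube}, the homotopy fibre of $E_0\to N_c$ is the join $F*S^1\simeq\Sigma^2F$. The map $E_0\to N_c$ has the section $x\mapsto(x,1)$, so this fibration splits after looping.
\end{proof}

\begin{lemma}\label{cover}
For $d\geq1$ there is a map $b\colon E_d\to E_1$ such that $\Omega b$ is a $\Z[1/d]$-equivalence.
\end{lemma}

\begin{proof}
On both $N_c\times S^1$ and $\partial V\times D^2$, let $b$ fix the first coordinate and send $z$ to $z^d$. This is well defined because
\[
b(\phi_d(y,z))=(\iota(z^dy),z^d)=\phi_1(y,z^d).
\]
As $b$ is the identity on $N_c\times\{1\}$, it induces an isomorphism on $\pi_1$ by Lemma~\ref{pi1}.

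Let $M$ be the local system $\Z[1/d][\pi_1(E_1)]$ on $E_1$. By Lemma~\ref{pi1}, its restriction to each of $N_c\times S^1$, $\partial V\times D^2$ and $\partial V\times S^1$ is pulled back from the first factor. The map $z\mapsto z^d$ induces isomorphisms on the $\Z[1/d]$-homology of $S^1$ and of $D^2$. So, by the K\"unneth theorem, $b$ induces an isomorphism on homology with coefficients in $M$ on each of these three pieces. By the Mayer--Vietoris sequence it does so on $E_d$. This says that the lift of $b$ to universal covers is a $\Z[1/d]$-homology isomorphism. As these covers are simply connected, Serre's form of the Whitehead theorem \cite{Se} implies that $b$ induces isomorphisms on $\pi_i(-)\otimes\Z[1/d]$ for $i\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
The hypothesis implies that the attaching maps $\phi_d$ and $\phi_0$ are homotopic, so $E_d\simeq E_0$. Lemmas~\ref{E0}, \ref{cover} and~\ref{E1} now give the $\Z[1/d]$-equivalence
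\[
S^1\times\Omega N_c\times\Omega\Sigma^2F\simeq S^1\times\Omega E_d\xrightarrow{\ 1\times\Omega b\ }S^1\times\Omega E_1\simeq\Omega\wN.\qedhere
\]
\end{proof}

\begin{remark}\label{nilpotent}
If $N_c$ and $\wN$ are nilpotent, as in \cite{HT1}, one may equally localize before looping. For a nilpotent space $X$ one has $\Omega(X_{(p)})\simeq\pi_1(X)_{(p)}\times(\Omega_0X)_{(p)}$, where $\Omega_0X$ is the component of the constant loop. The groups $\pi_1(N_c)$ and $\pi_1(\wN)$ are isomorphic by Lemmas~\ref{pi1} and~\ref{E1}, and $\Sigma^2F$ is simply connected. So for $p\nmid d$, Theorem~\ref{criterion} gives
\[
\Omega(\wN_{(p)})\simeq S^1_{(p)}\times\Omega((N_c)_{(p)})\times\Omega((\Sigma^2F)_{(p)}).
\]
\end{remark}

\section{The order of the scalar rotation}\label{sec:local}

In this section we show that the hypothesis of Theorem~\ref{criterion} holds for some $d$ prime to $p$, and deduce Theorem~\ref{main}. We begin by unwinding the condition on $p$.

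\begin{lemma}\label{dichotomy}
Under the hypotheses of Theorem~\ref{main}, one of the following holds:
\begin{itemize}
\item[(a)] $l+2<2p-2$;
\item[(b)] $B\simeq S^l$ with $l\geq2$, and $(2p-2)\nmid(l+2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $q=2p-2$. As $4\mid q$, the condition on $p$ says that the interval $[k+2,l+2]$ contains no multiple of $q$. Suppose that (a) fails, so $l\geq q-2\geq2$. Let $jq$ be the largest multiple of $q$ not exceeding $l+2$. Then $j\geq1$ and $jq\leq k+1$, so
\[
l+2<(j+1)q\leq 2jq\leq 2k+2 .
\]
Thus $l<2k$. In particular $k\geq2$, so $B$ is simply connected. If $0<i<l$ then $i<k$ or $l-i<k$, so $H_i(B)\cong H^{l-i}(B)$ vanishes. Hence $B\simeq S^l$. It follows that $k\leq l$, so $l+2$ lies in the interval and is not a multiple of $q$.
\end{proof}

Consider a Hermitian bundle of rank $n$ over a finite $CW$-complex $K$. Let $\mathcal{A}(K)$ be the monoid of self-maps of its sphere bundle that cover the identity of $K$ and have degree one on each fibre. Let $\mathcal{O}(K)\subset\mathcal{A}(K)$ consist of the maps that are rotations on each fibre. These are the spaces of sections of bundles over $K$ with fibres $G$ and $SO(2n)$, and both are based at the identity.

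Restriction from the $i$-skeleton to the $(i-1)$-skeleton is a fibration $\mathcal{A}(K^i)\to\mathcal{A}(K^{i-1})$. Trivializing the bundle over the characteristic disc of each $i$-cell identifies the fibre with a product of copies of $\Omega^iG$. So for $i\geq0$, with $K^{-1}=\emptyset$, there is an exact sequence of abelian groups
\begin{equation}\label{skeleta}
\bigoplus_{i\text{-cells}}\pi_{i+1}(G)\longrightarrow\pi_1\mathcal{A}(K^i)\longrightarrow\pi_1\mathcal{A}(K^{i-1}).
\end{equation}
The same holds for $\mathcal{O}$ and $SO(2n)$, compatibly with the inclusions.

Scalar multiplication by $z\in S^1$ is a loop in $\mathcal{O}(K)$. Let $\rho\in\pi_1\mathcal{A}(K)$ be its class.

\begin{lemma}\label{order}
Under the hypotheses of Theorem~\ref{main}, the class $\rho\in\pi_1\mathcal{A}(B)$ for the bundle $\nu$ has finite order prime to $p$.
\end{lemma}

\begin{proof}
As $l+1\leq 2n-3$, the isomorphism \eqref{G} applies to $\pi_{i+1}(G)$ for $0\leq i\leq l$. We treat the two cases of Lemma~\ref{dichotomy} in turn.

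(a) Here $l+1<2p-3$, so each of these groups is finite of order prime to $p$ by Theorem~\ref{stems}(a). Triangulate $B$. By \eqref{skeleta} and induction on skeleta, the whole group $\pi_1\mathcal{A}(B)$ is finite of order prime to $p$.

(b) The bundle $\nu$ is pulled back along a homotopy equivalence $B\to S^l$, and the induced homomorphism $\pi_1\mathcal{A}(S^l)\to\pi_1\mathcal{A}(B)$ sends $\rho$ to $\rho$. So we may take $B=S^l$, with two cells. Then $\rho$ is the image of the scalar loop in the middle group of the exact sequence
\[
\pi_{l+1}(SO(2n))\longrightarrow\pi_1\mathcal{O}(S^l)\longrightarrow\pi_1(SO(2n))\cong\Z/2 .
\]
Twice the scalar loop therefore comes from $\pi_{l+1}(SO(2n))$. By compatibility with \eqref{skeleta}, $2\rho$ comes from an element of $\pi_{l+1}(G)\cong\pi_{l+1}^S$ that lies in the image of $J$. This element has order prime to $p$ by Theorem~\ref{stems}(b), and $p$ is odd.
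\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Note that $n\geq2$, since $0\leq l\leq 2n-4$. Let $d$ be the order of $\rho$, which is prime to $p$ by Lemma~\ref{order}. The loop in $\mathcal{A}(B)$ given by multiplication by $z^d$ represents $d\rho=0$. The adjoint of a null homotopy for this loop is a homotopy between the maps $\partial V\times S^1\to\partial V$ given by $(y,z)\mapsto z^dy$ and $(y,z)\mapsto y$. Composing with $\iota$ verifies the hypothesis of Theorem~\ref{criterion}. As $\Z[1/d]\subset\Z_{(p)}$, the resulting map is a $\Z_{(p)}$-equivalence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rational}]
Apply Theorem~\ref{main} with $k=1$ and any prime $p$ satisfying $2p-2>\dim B+2$, and then rationalize.
\end{proof}

\section{A blow up at the prime 2}\label{sec:two}

In this section we show that Theorem~\ref{main} does not extend to $p=2$, even under all the hypotheses listed in \cite[Theorem 1.1]{HT1}. This plays no part in the proofs above.

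We use Toda's notation and his relation $\eta^2\mu=4\zeta\neq0$ in $\pi_{11}^S$ \cite[Chapters VII and XIV]{To}. Let $c=\eta_3\circ\mu_4\in\pi_{13}(S^3)$. The composite $c\circ\eta_{13}\in\pi_{14}(S^3)$ stabilizes to $\eta^2\mu$, so it has order exactly $2$.

\begin{example}\label{two}
Let $N\to S^{14}$ be the principal $S^3$-bundle with clutching function $c$. Let $B\cong S^3$ be a fibre, with normal bundle $B\times\C^7$. Then $k=l=3$ and $n=7$, so $l\leq 2n-4$ and $2>\frac12(l-k)+1$. No integer $s$ satisfies $k+2\leq4s\leq l+2$, the homology of $B$ is torsion free, and all the manifolds involved are simply connected.

Take $V$ to be the preimage of a disc in $S^{14}$. Then $N_c\cong S^3\times D^{14}$ and $F\simeq S^{13}$. The decomposition at the prime $2$ would give
\[
\pi_{14}(\wN)_{(2)}\cong\pi_{14}(S^3)_{(2)}\oplus\pi_{14}(S^{15})_{(2)}=\pi_{14}(S^3)_{(2)}.
\]

On the other hand, $\wN$ is the pullback of $N\to S^{14}$ along the blow down map $\beta\colon\C P^7\to S^{14}$, which has degree $\pm1$. The group $\pi_{15}(\C P^7)$ is generated by the Hopf map $h$. The mapping cone of $\beta\circ h$ is $\C P^8/\C P^6$, in whose cohomology $Sq^2$ is nonzero, so $\beta\circ h=\eta_{14}$. Therefore the first map in the exact sequence
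\[
\pi_{15}(\C P^7)\longrightarrow\pi_{14}(S^3)\longrightarrow\pi_{14}(\wN)\longrightarrow\pi_{14}(\C P^7)=0
\]
sends $h$ to $c\circ\eta_{13}$. Hence $\pi_{14}(\wN)$ has half the order of the finite group $\pi_{14}(S^3)$, and there is no such decomposition.
\end{example}

\end{document}
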